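\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\al{\alpha}
\newcommand\bt{\beta}
\newcommand\lm{\lambda}
\newcommand\Gm{\Gamma}
\newcommand\F{\mathbb{F}}
\newcommand\cM{{\cal M}}
\newcommand\ad{\mathrm{ad}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\dla{\la\!\la}
\newcommand\dra{\ra\!\ra}
\newcommand\hb{\tfrac{\bt}{2}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\renewcommand{\arraystretch}{1.4}

\title{Simple groups and a new series of algebras of Monster type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Axial algebras of Monster type $(\al,\bt)$ were introduced as a common
setting for classical and sporadic simple groups. Galt, Joshi, Mamontov,
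Shpectorov and Staroletov obtained many algebras of type $(2\eta,\eta)$ from
double axes in Matsuo algebras. We determine, in characteristic zero and up to
finitely many groups, the socles of all finite almost simple Miyamoto groups of
type $(2\eta,\eta)$. They are the alternating groups, the classical groups over
$\F_2$, and the unitary and orthogonal groups over $\F_3$, and all of them
already arise inside Matsuo algebras. For all $(\al,\bt)$ outside two lines, at
most two further series of simple groups can appear.

The algebras themselves are not exhausted by the known constructions. To every
Fischer space of symplectic type and every $\bt$ we attach a new algebra of
Monster type $(\frac13,\bt)$, whose basis consists of the points and the lines
of the space. We find its Frobenius form, decide when it is simple, and prove a
uniqueness theorem for the symmetric groups.
\end{abstract}

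\section{Introduction}

An algebra of Monster type $(\al,\bt)$ is a commutative algebra generated by
primitive idempotents, called axes, whose eigenvectors multiply according to
the fusion law $\cM(\al,\bt)$ in Table \ref{M}. Every axis $x$ gives an
automorphism $\tau_x$ with $\tau_x^2=1$, and these automorphisms generate the
Miyamoto group. The model example is the Griess algebra, of type
$(\frac14,\frac1{32})$, whose Miyamoto group is the Monster.
\begin{table}[h]
\begin{center}
\begin{tabular}{|c||c|c|c|c|}
\hline
$\ast$&$1$&$0$&$\al$&$\bt$\\
\hline\hline
$1$&$1$&&$\al$&$\bt$\\
\hline
$0$&&$0$&$\al$&$\bt$\\
\hline
$\al$&$\al$&$\al$&$1,0$&$\bt$\\
\hline
$\bt$&$\bt$&$\bt$&$\bt$&$1,0,\al$\\
\hline
\end{tabular}
\end{center}
\caption{Fusion law $\cM(\al,\bt)$}\label{M}
\end{table}

Two questions drive the subject \cite{gjmss,survey,gs}: which simple groups
does this fusion law explain, and what are the algebras? When the
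$\al$-eigenspaces are zero and $\bt\neq\frac12$, Hall, Rehren and Shpectorov
\cite{hrs} answered both: the groups are the $3$-transposition groups and the
algebras come from Matsuo algebras. The Miyamoto groups are also
$3$-transposition groups when $\al$ and $\bt$ are algebraically independent
\cite{fms1}. For the type $(\frac14,\frac1{32})$, Sakuma \cite{s} showed that
$|\tau_x\tau_y|\leq 6$.

Galt, Joshi, Mamontov, Shpectorov and Staroletov \cite{gjmss} discovered that
the sum of two orthogonal axes in a Matsuo algebra, a \emph{double axis}, is of
Monster type $(2\eta,\eta)$. Their flip construction turns this into a large
supply of primitive algebras. It is natural to ask how much of the whole class
is seen in this way. Our first result says that, as far as large simple groups
are concerned, nothing is missed.

\begin{theorem}\label{main exact}
There is an absolute constant $c$ with the following property. Let $\F$ be a
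field of characteristic zero, $\eta\in\F\setminus\{0,\frac12,1\}$, and $S$ a
non-abelian finite simple group with $|S|>c$. Then the following are equivalent.
\begin{itemize}
\item[(a)] Some algebra of Monster type $(2\eta,\eta)$ over $\F$ has an almost
simple Miyamoto group with socle $S$.
\item[(b)] There is such an algebra inside a Matsuo algebra, generated by
single or double axes.
\item[(c)] $S$ is one of $A_n$, $PSL_n(2)$, $PSU_n(2)$, $Sp_{2n}(2)$,
$\Omega^\pm_{2n}(2)$, $PSU_n(3)$ and $P\Omega^\varepsilon_n(3)$.
\end{itemize}
\end{theorem}

In (a) we assume neither finite dimension nor a Frobenius form, and different
axes may have the same Miyamoto involution. Changing the fusion law adds very
little to this list. Below, $PSU_n(q)$ counts as a classical group over $\F_q$.

\begin{theorem}\label{main general}
Let $A$ be an algebra of Monster type $(\al,\bt)$, $\bt\neq\frac12$, in
characteristic zero, with a finite Miyamoto group. Every non-abelian composition
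factor of this group of order greater than $c$ is alternating, or classical
over $\F_q$ with $q\in\{2,3,4,5,9\}$. If $8\bt\neq 5\al-1$ then $q\in\{2,3\}$.
\end{theorem}

Thus, off the lines $\bt=\frac12$ and $8\bt=5\al-1$, the only series that could
occur without occurring in Matsuo algebras are $PSL_n(3)$ and $PSp_{2n}(3)$.

One might now expect that all infinite series of algebras with $\bt\neq\frac12$
and almost simple Miyamoto groups come from Matsuo algebras. To our knowledge
this is true of all series in the literature. It is false in general. Recall
that a Fischer space is of \emph{symplectic type} if any two intersecting lines
generate a dual affine plane. The spaces of $S_n$, $Sp_{2n}(2)$ and
$O^\pm_{2n}(2)$ are of this type.

\begin{definition}\label{N}
Let $\Gm$ be a Fischer space of symplectic type, $\F$ a field of characteristic
not $2$ or $3$, and $\bt\in\F\setminus\{0,\frac13,1\}$. The \emph{point-line
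algebra} $N_\bt(\Gm)$ is the commutative algebra whose basis consists of the
points $a,b,\ldots$ and the lines $\ell,m,\ldots$ of $\Gm$, with products
\begin{align*}
a\cdot b&=\begin{cases}
a,&\text{if }a=b;\\
0,&\text{if $a$ and $b$ are non-collinear};\\
\hb(a+b-d+\ell),&\text{if $\ell=\{a,b,d\}$ is a line};
\end{cases}\\
a\cdot\ell&=\begin{cases}
\frac13(a+\ell),&\text{if }a\in\ell;\\
\hb(\ell-\ell^a),&\text{if }a\notin\ell;
\end{cases}\\
\ell\cdot m&=\begin{cases}
\frac1{9\bt}(a+b+d),&\text{if }\ell=m=\{a,b,d\};\\
0,&\text{if $\ell$ and $m$ are disjoint};\\
\frac16(\ell+m-\ell'-m'),&\text{if $\ell,m,\ell',m'$ are the four lines of a plane}.
\end{cases}
\end{align*}
Here $\ell^a$ is the image of $\ell$ under the $3$-transposition $a$.
\end{definition}

\begin{theorem}\label{main fusion}
The points of $\Gm$ are primitive axes of Monster type $(\frac13,\bt)$, and
they generate $N_\bt(\Gm)$. The Miyamoto involution of a point $a$ acts on the
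basis as the $3$-transposition $a$.
\end{theorem}

Both eigenvalues $\frac13$ and $\bt$ really occur as soon as $\Gm$ has a line.
So we obtain a second line in the $(\al,\bt)$-plane, after $\al=2\bt$, every
point of which carries infinite series of non-Jordan algebras with almost
simple Miyamoto groups. Their structure is very simple.

\begin{theorem}\label{main form}
The algebra $N=N_\bt(\Gm)$ has a Frobenius form in which all points have length
$1$. Suppose that $\Gm$ is finite and connected, with $r\geq1$ lines on each
point.
\begin{itemize}
\item[(a)] If $3\bt r\neq4$ then $N$ is simple.
\item[(b)] If $3\bt r=4$ then $N/N^\perp$ is simple, and the images of the lines
form its basis.
\item[(c)] Over $\mathbb R$, the form is positive definite if and only if
$0<\bt<\frac4{3r}$.
\end{itemize}
\end{theorem}

In Theorem \ref{unique} we show that, for the symmetric groups, these are the
only Euclidean algebras of their shape.

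Theorems \ref{main exact} and \ref{main general} depend on the classification
of finite simple groups, and on the work of Rehren, Yabe, Franchi, Mainardis,
McInroy and Shpectorov on $2$-generated algebras. They have limits: we do not
compute $c$, we say nothing about $\bt=\frac12$, and for $\al\neq2\bt$ we do
not decide which of the groups left by Theorem \ref{main general} occur. The
proofs of Theorems \ref{main fusion} and \ref{main form} are direct
calculations by hand.

The paper is arranged as follows. Section \ref{background} contains the
background. In Section \ref{realization} we realize the groups from Theorem
\ref{main exact} in Matsuo algebras. Section \ref{groups} proves Theorem
\ref{main general}, and Section \ref{GL23} completes Theorem \ref{main exact}.
The point-line algebras are studied in Section \ref{point-line}, and the case of
the symmetric group in Section \ref{symmetric}.

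\section{Axial algebras}\label{background}

\subsection{Axes and the Miyamoto group}

Let $A$ be a commutative algebra over a field $\F$ of characteristic not $2$,
and let $\al,\bt\in\F\setminus\{0,1\}$ be distinct. We write $A_\mu(x)$ for the
$\mu$-eigenspace of $\ad_x:v\mapsto xv$.

\begin{definition}
A non-zero idempotent $x\in A$ is a \emph{primitive axis of Monster type
$(\al,\bt)$} if
$$A=\la x\ra\oplus A_0(x)\oplus A_\al(x)\oplus A_\bt(x)$$
and the eigenspaces multiply as in Table $\ref{M}$. An \emph{algebra of Monster
type} is an algebra together with a generating set $X$ of such axes.
\end{definition}

Let $\lm_x(v)$ be the coefficient of $x$ in this decomposition of $v$. The
\emph{Miyamoto involution} $\tau_x$ is the automorphism that negates $A_\bt(x)$
and fixes the other three summands. We have $\tau_{x^g}=\tau_x^g$ for every
automorphism $g$. The \emph{Miyamoto group} is $G=\la\tau_x\mid x\in X\ra$.
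Replacing $X$ by $X^G$ does not change $G$, so we take $X$ to be $G$-invariant.
The subalgebra generated by $Y$ is denoted by $\dla Y\dra$.

A \emph{Frobenius form} is a symmetric bilinear form with $(uv,w)=(u,vw)$.
Different eigenspaces of an axis are orthogonal, so $(x,v)=\lm_x(v)(x,x)$. Hence
there is at most one Frobenius form with $(x,x)=1$ for all $x\in X$. Its radical
is denoted by $A^\perp$.

\subsection{Pairs of axes}

Given $a_0,a_1\in X$, define $a_i$ for all $i\in\mathbb Z$ by
$a_{i+1}=a_{i-1}^{\tau_{a_i}}$. Then $\tau_{a_j}$ maps $a_i$ to $a_{2j-i}$, and
\begin{equation}\label{tau}
\tau_{a_i}=\tau_{a_0}\rho^i,\qquad\text{where }\rho=\tau_{a_0}\tau_{a_1}.
\end{equation}
The \emph{period} of the pair is the period of the sequence $(a_i)$. It depends
only on $\dla a_0,a_1\dra$ and, by (\ref{tau}), it is a multiple of the order of
$\rho$ on the whole of $A$. The pair is \emph{symmetric} if some automorphism of
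$\dla a_0,a_1\dra$ switches $a_0$ and $a_1$.

We use the following two results, in the notation of \cite{forbidden,mm}.

\begin{theorem}[\cite{y,fm,fmm}; see \cite{mm}]\label{two}
Suppose that $\bt\neq\frac12$. A symmetric pair generates a factor of an algebra
of Jordan type $\al$ or $\bt$, or a factor of one of the algebras
\begin{gather*}
3A(\al,\bt),\quad 4A(\tfrac14,\bt),\quad 4J(2\bt,\bt),\quad
4B(\al,\tfrac{\al^2}2),\quad 4Y(\al,\tfrac{1-\al^2}2),\quad 4Y(\tfrac12,\bt),\\
5A(\al,\tfrac{5\al-1}8),\quad 6A(\al,\tfrac{-\al^2}{4(2\al-1)}),\quad
6J(2\bt,\bt),\quad 6Y(\tfrac12,2).
\end{gather*}
The number in each name is the period.
\end{theorem}

In Jordan type $\al$ the period is at most $2$, since the Miyamoto involutions
act trivially on the subalgebra. In Jordan type $\bt\neq\frac12$ it is at most
$3$ by \cite{hrs}.

\begin{theorem}[{\cite[Theorem 1.1]{fms2}}]\label{two beta}
If $\al=2\bt$ then a non-symmetric pair generates the algebra $Q_2(\bt)$ of
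\cite{gjmss}, its $3$-dimensional factor, or $3C(\frac23,\frac13)$.
\end{theorem}

In these three algebras the period is $4$. The idea of passing to the even
terms of the sequence, used in the next lemma, is also taken from \cite{fms2}.

\begin{lemma}\label{exponent}
Suppose that $\bt\neq\frac12$ and $x,y\in X$. Then $(\tau_x\tau_y)^{120}=1$. If
$8\bt\neq5\al-1$ then $(\tau_x\tau_y)^{24}=1$.
\end{lemma}

\begin{proof}
Put $a_0=x$ and $a_1=y$. The pair $(a_0,a_2)$ is switched by $\tau_y$, and its
sequence is $(a_{2i})$. By Theorem \ref{two}, its period $n$ is at most $6$, and
$n=5$ only if $8\bt=5\al-1$. As $a_{2n}=a_0$, (\ref{tau}) gives $\rho^{2n}=1$.
\end{proof}

\subsection{Matsuo algebras and double axes}

Let $D$ be a normal set of involutions in a group, with all products of order
at most $3$. Its \emph{Fischer space} $\Gm$ has $D$ as the set of points, and
the triples $\{a,b,a^b\}$ with $|ab|=3$ as lines. The \emph{Matsuo algebra}
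$M_\eta(\Gm)$ has basis $D$. The points are idempotents, non-collinear points
have product zero, and $a\cdot b=\frac\eta2(a+b-a^b)$ for collinear points. The
points, or \emph{single axes}, are primitive axes of Monster type
$(2\eta,\eta)$ with zero $2\eta$-eigenspace, and $\tau_a$ is conjugation by
$a$. As always, $\eta\notin\{0,\frac12,1\}$.

\begin{theorem}[{\cite[Sections 4 and 7]{gjmss}}]\label{flip}
Let $\sigma$ be an involutive automorphism of $\Gm$, and let $a$ and
$b=a^\sigma$ be distinct non-collinear points. Then the double axis $a+b$ is a
primitive axis of Monster type $(2\eta,\eta)$ in the fixed subalgebra of
$\sigma$, and $\tau_{a+b}=\tau_a\tau_b$.
\end{theorem}

\section{Groups generated by double axes}\label{realization}

\begin{proposition}\label{exist}
Statement {\rm(c)} of Theorem $\ref{main exact}$ implies statement {\rm(b)}.
\end{proposition}

\begin{proof}
The groups $A_n$, $PSU_n(2)$, $Sp_{2n}(2)$, $\Omega_{2n}^\pm(2)$ and
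$P\Omega_n^\varepsilon(3)$ are socles of almost simple $3$-transposition groups
\cite{ch}, and for them we take the Matsuo algebra itself. Two series remain.

\medskip\noindent
{\bf The group $PSL_n(2)$.} Let $W=\F_2^n$, and give $V=W\oplus W^*$ its
natural symplectic form. Extend this to a Hermitian form on $V\otimes\F_4$.
Let $\Gm$ be the Fischer space of unitary transvections, whose points we
identify with the isotropic $1$-spaces, and let $\sigma$ be induced by the
automorphism of $\F_4=\{0,1,\omega,\omega^2\}$.

Take non-zero $v\in W$ and $f\in W^*$ with $f(v)=0$. The points
$\la v+\omega f\ra$ and $\la v+\omega^2f\ra$ are isotropic, perpendicular and
switched by $\sigma$. The product of the two transvections acts on $V$ as
$$u\mapsto u+(u,f)v+(u,v)f.$$
This is the transvection of $SL(W)$ defined by $v$ and $f$. By Theorem
\ref{flip}, these double axes generate an algebra of Monster type
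$(2\eta,\eta)$. Its Miyamoto group is the group induced on the double axes by
the transvections of $SL(W)$, that is, $PSL_n(2)$.

\medskip\noindent
{\bf The group $PSU_n(3)$.} Let $V=\F_9^n$ with a non-degenerate Hermitian form
$h$, and view $V$ as an orthogonal space over $\F_3$ with $Q(v)=h(v,v)$. Let
$\Gm$ be the Fischer space of reflections in the vectors with $Q(v)=1$.
Multiplication by $i=\sqrt{-1}$ preserves $Q$ and induces an involution
$\sigma$ of $\Gm$.

The vectors $v$ and $iv$ are perpendicular for $Q$, and the product of their
reflections is the unitary reflection that negates $\F_9v$. So the double axes
correspond to the non-isotropic $\F_9$-points. They generate an algebra whose
Miyamoto group is a non-trivial normal subgroup of $PGU_n(3)$. This group is
almost simple with socle $PSU_n(3)$.
\end{proof}

\section{Involutions with bounded products}\label{groups}

In this section $S$ is a non-abelian finite simple group and $e\in\{24,120\}$.

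\begin{definition}
An involution $t\in\mathrm{Aut}\,S$ is \emph{$e$-bounded} if $(tt^s)^e=1$ for
all $s\in S$.
\end{definition}

This property is invariant under conjugation in $\mathrm{Aut}\,S$. If $t$
inverts $h\in S$ then $tt^h=h^2$. So an $e$-bounded involution can invert an
element of odd order only if this order divides $e$.

For automorphisms of groups of Lie type we follow \cite[Section 2.5]{gls}. We
need one fact from \cite[Proposition 4.9.1]{gls}: if $t$ is a field or
graph-field involution, then all involutions in the coset
$\mathrm{Inndiag}(S)t$ are conjugate under $\mathrm{Inndiag}(S)$.

\subsection{Bounded rank}

\begin{lemma}\label{bounded}
Among the simple groups of Lie type of a given rank, only finitely many have a
$120$-bounded involution.
\end{lemma}

\begin{proof}
Let $t$ be such an involution, and let $S$ be defined over $\F_q$ of
characteristic $p$. It suffices to bound $q$.

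Suppose that $t$ is a field or graph-field automorphism. We may take it in
standard form. Then it normalizes a Cartan subgroup $H$ of $S$, and
$|C_H(t)|=O(|H|^{1/2})$. Since $H$ is abelian, the elements $tt^h=(h^{-1})^th$,
$h\in H$, form a subgroup of order $|H:C_H(t)|$. This subgroup has bounded rank
and exponent dividing $120$. Hence $q$ is bounded.

Otherwise, $t$ is induced by an automorphism of the simply connected algebraic
group $\mathbf G$ behind $S$, namely, by the product of an inner automorphism
and a possibly trivial graph automorphism. Let $Z$ be the set of all
$g\in\mathbf G$ for which $((g^{-1})^tg)^{120}$ is central. It is defined by
polynomials of bounded degree, and it contains the finite subgroup $\tilde S$
of $\mathbf G$ covering $S$.

By the Schwartz--Zippel lemma for groups of Lie type
\cite[Sections 5 and 6]{bggt}, a polynomial of bounded degree that is non-zero
on $\mathbf G$ vanishes on a proportion of $\tilde S$ that tends to zero as
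$q\to\infty$. This holds in all characteristics and for all twisted types. So,
for large $q$, we have $Z=\mathbf G$.

The characteristic polynomial of $(g^{-1})^tg$ in a faithful representation of
the adjoint group then takes only finitely many values. As $\mathbf G$ is
connected, it is constant. Taking $g=1$, we see that every $tt^s$, $s\in S$, is
a $p$-element. For $p=2$ this contradicts the Baer--Suzuki theorem in
$\la S,t\ra$, and for odd $p$ it contradicts Glauberman's $Z^*$-theorem.
\end{proof}

\subsection{Large rank}

Now let $S$ be a classical group over $\F_q$, with natural module $V$ of
dimension at least $50$, and let $t$ be $e$-bounded. For a linear group we use
the zero form on $V$, so that every invertible linear map is an isometry. An
element with a non-zero fixed vector has the same order as its projective
image, and we will identify the two.

\begin{lemma}\label{isometry}
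The involution $t$ is induced by a linear isometry $g$ of $V$ with $g^2=1$.
\end{lemma}

\begin{proof}
In every other case we find commuting subgroups $K\cong SL_3(q')$ and $K^t$,
where $q'\in\{q,q^2\}$, that meet trivially and have a common non-zero fixed
vector. By Zsigmondy's theorem, $K$ has an element $k$ of prime order at least
$7$. Then $t$ inverts $k^{-1}k^t$, which has the same order; a contradiction.

We will often use the following observation. Let $t$ be induced by a semilinear
map $g$. Suppose that $W$ and $W'$ are dual totally singular subspaces, both
$g$-invariant, and $W=U\oplus U^g$ with $\dim U=3$. Then we can take $K=SL(U)$
in the Levi subgroup $SL(W)$. For a linear group, we ask instead that $W$ have
a $g$-invariant complement.

\medskip\noindent
{\bf Field and graph-field automorphisms.} The standard automorphism $\phi$ in
the coset of $t$ acts on a Levi subgroup $SL_8(q)$ as a field automorphism,
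possibly followed by the inverse transpose. So it centralizes the permutation
matrix $w=(1,4)(2,5)(3,6)(7,8)$. The involution $\phi w$ is conjugate to $t$,
and it switches the subgroups $SL_3(q)$ on the coordinates $1,2,3$ and $4,5,6$.

\medskip\noindent
{\bf Graph automorphisms of linear groups.} Here $t$ is the polarity of a
non-degenerate symmetric or alternating bilinear form. Choose dual totally
isotropic $3$-spaces $U$ and $U'$ for this form. Then $t$ switches $SL(U)$ and
$SL(U')$, defined with respect to $V=U\oplus U'\oplus(U+U')^\perp$.

\medskip\noindent
{\bf Graph automorphisms of unitary groups.} Here $g$ is semilinear for the
involution of $\F_{q^2}$, and we can scale it so that $g^2=1$. Its fixed vectors
form an $\F_q$-space $V_0$ with $V=V_0\otimes\F_{q^2}$. On $V_0$, the Hermitian
form is a multiple of a non-degenerate symmetric or alternating $\F_q$-form.
Choose dual totally isotropic $6$-spaces in $V_0$, and let $W$ and $W'$ be their
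spans in $V$. If $v_1,\ldots,v_6$ is a basis of $W\cap V_0$ and
$\theta\in\F_{q^2}\setminus\F_q$, take
$U=\la v_j+\theta v_{j+3}\mid j=1,2,3\ra$.

\medskip\noindent
{\bf Similarities.} In the remaining cases $g$ is a linear similarity and $g^2$
is a scalar. If $q$ is even, we can scale $g$ to an isometry of order $2$. So
let $q$ be odd.

Suppose that $g^2$ is not a square, which does not happen in the unitary case.
Then $V$ is a vector space over the field $E=\F_q[g]$. The form, if non-zero, is
the trace of a non-degenerate reflexive sesquilinear form over $E$. Take for
$W$ and $W'$ dual totally isotropic $E$-subspaces of dimension $3$, or, in the
linear case, take for $W$ any $E$-subspace of dimension $3$. Let $U$ be the
$\F_q$-span of an $E$-basis of $W$.

Otherwise we can scale $g$ so that $g^2=1$. If $g$ is not an isometry, it
multiplies the form by $-1$. Its two eigenspaces are then totally singular,
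with dual bases $(e_j)$ and $(f_j)$. Take
$$W=\la e_j,f_{j+3}\ra,\qquad W'=\la f_j,e_{j+3}\ra,\qquad
U=\la e_j+f_{j+3}\ra,$$
where $j=1,2,3$.
\end{proof}

\begin{lemma}\label{field}
We have $q\in\{2,3,4,5,9\}$, and $q\in\{2,3\}$ if $e=24$. If $q$ is odd and $S$
is linear or symplectic, then $t$ is induced by $g_0r$, where $r$ is a
reflection in a subgroup $GL_5(q)$ of the isometry group and $g_0$ centralizes
this subgroup.
\end{lemma}

\begin{proof}
Let $g$ be as in Lemma \ref{isometry}. Suppose first that $q$ is odd, a power
of $p$. Then $V$ is the orthogonal sum of the eigenspaces $V_+$ and $V_-$ of
$g$. Replacing $g$ by $-g$, we may assume that $\dim V_+\geq25$.

Take one basis vector from $V_-$ and four from $V_+$. In the orthogonal and
unitary cases we take them non-singular and pairwise perpendicular, and of norm
$1$ in the unitary case. In the symplectic case we take five perpendicular
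hyperbolic pairs instead. This gives a subgroup $L$, equal to $GL_5(q)$ in the
linear and symplectic cases and to $O_5(q)$ in the others, such that $g=g_0r$
with $r\in L$ a reflection and $g_0$ centralizing $L$.

In all cases, $r=r_v$ is a reflection of a subgroup $O_5(q)\leq L$. If
$Q(v')=Q(v)$ then $r_{v'}$ is conjugate to $r_v$ under $\Omega_5(q)$, and so
$r_vr_{v'}$ is of the form $tt^s$. For $v'=v+u$, with $u\neq0$ singular and
perpendicular to $v$, this product has order $p$. For a suitable $v'$ in an
anisotropic plane through $v$, it has order $\frac{q+1}2$. Thus both $p$ and
$\frac{q+1}2$ divide $e$. This leaves $q\in\{3,5,9\}$, and only $q=3$ if $e=24$.

Now let $q$ be even. We use the normal forms of involutions from
\cite[Sections 4--8]{as}. With one exception, $V$ has a $g$-invariant orthogonal
direct summand on which $g$ acts as a transvection of $SL_2(q)$. This summand is
a $2$-space or the sum of two dual totally singular $2$-spaces. In the
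exceptional case $S$ is orthogonal, and $g$ is a product of one or two
orthogonal transvections acting on perpendicular non-degenerate $2$-spaces.
Since the rest of $V$ is large, $g$ then induces a reflection on some
anisotropic $2$-space. In either case $t$ inverts an element of $S$ of order
$q+1$. Hence $q+1$ divides $e$, so $q\in\{2,4\}$, and $q=2$ if $e=24$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main general}$]
Let $S$ be a non-abelian composition factor of the Miyamoto group $G$, arising
from a chief factor $S_1\times\cdots\times S_k$. Suppose that $k>1$. Then some
$\tau_x$ moves some $S_i$. By Burnside's theorem, $S_i$ has a prime divisor at
least $5$, and for $s\in S_i$ the product of $\tau_x$ and $\tau_x^s$ induces
$(s^{-1})^{\tau_x}s$, which has the same order as $s$. By Lemma \ref{exponent},
the exponent of $S$ divides $120$. By the classification of finite simple
groups, this leaves only finitely many $S$.

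If $k=1$ then some $\tau_x$ induces a non-trivial automorphism $t$ of $S$. By
Lemma \ref{exponent}, $t$ is $120$-bounded, and it is $24$-bounded if
$8\bt\neq5\al-1$. By the classification and Lemma \ref{bounded}, we can choose
$c$ so large that $|S|>c$ forces $S$ to be alternating, or classical of
dimension at least $50$. Now Lemma \ref{field} applies.
\end{proof}

\section{A forbidden configuration}\label{GL23}

In this section $\F$ has characteristic zero and $(\al,\bt)=(2\eta,\eta)$. Note
that $\bt\neq\frac12$, since $\al\neq1$, and hence also $8\bt\neq5\al-1$. By
Theorem \ref{main general} and Proposition \ref{exist}, only the following is
missing from the proof of Theorem \ref{main exact}.

\begin{proposition}
The Miyamoto group cannot be almost simple with socle $PSL_n(3)$, $n\geq50$, or
$PSp_{2n}(3)$, $n\geq25$.
\end{proposition}

We first list the subalgebras that we will meet. The isomorphisms quoted here
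preserve the axes and can be found in \cite{mm}.

A pair of period $6$ is symmetric by Theorem \ref{two beta}. Since
$6A(\frac25,\frac15)\cong6J(\frac25,\frac15)$, it generates a factor of
$6J(2\eta,\eta)$. This is the $8$-dimensional algebra of
\cite[Section 5]{gjmss}. Its multiplication table shows that
\begin{equation}\label{hexagon}
\lm_{a_i}(a_{i+3})=\eta,\qquad\text{and}\qquad
a_ia_{i+3}-\eta(a_i+a_{i+3})\text{ does not depend on }i.
\end{equation}

For period $4$, we have $4A(\frac14,\frac18)\cong4J(\frac14,\frac18)$ and
$4Y(\frac12,\frac14)\cong4J(\frac12,\frac14)$, while $4B$ does not exist for
$\al=2\bt$. So a symmetric pair of period $4$ generates a factor of
$4J(2\eta,\eta)$ or of $4Y(\al,\frac{1-\al^2}2)$. The first is the
$5$-dimensional algebra of \cite[Section 5]{gjmss}, in which $a_0a_2=0$. In the
second, see \cite{forbidden,mm}, there is a vector $z$ independent of $i$ such
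that
\begin{equation}\label{square}
a_ia_{i+2}=\tfrac{\al-1}2(a_i+a_{i+2})+z,\qquad
\lm_{a_0}(a_{\pm1})=\tfrac{(2-\al)(1+\al)}4,\qquad\lm_{a_0}(a_2)=\tfrac\al2.
\end{equation}

\begin{proof}
Suppose otherwise, and take $x\in X$ with $t=\tau_x\neq1$. By Lemma
\ref{field}, the socle has a subgroup $K=SL_2(3)$ on which $t$ acts as a
reflection $r\in GL_2(3)$. Moreover, the conjugates of $t$ under $K$ correspond
to the twelve reflections of $GL_2(3)$, and the product of two conjugates
equals the product of the two reflections.

Label a reflection by the ordered pair $(i,j)$ of its $(-1)$- and
$(+1)$-eigenspaces, which are two of the four points $i,j,k,l$ of the
projective line. Let $\zeta=-1\in K$. Multiplication by $\zeta$ changes $(i,j)$
into $(j,i)$. The product of $(i,j)$ and $(j,k)$ has order $6$ and cube
$\zeta$. The product of $(i,j)$ and $(k,l)$ has order $4$ and square $\zeta$.

Let $Y=x^K$. It is invariant under $\tau_y$ for each $y\in Y$, since $\tau_y$
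normalizes $K$ and fixes $y$. By Theorems \ref{two} and \ref{two beta}, all
periods are at most $6$. So a pair whose involutions have product of order $4$
or $6$ has period $4$ or $6$, respectively.

Take $a_0=x$ and $a_1\in Y$ with $|\tau_{a_0}\tau_{a_1}|=4$. Then
$\tau_{a_2}=t\zeta$ fixes $x$, because $a_4=a_0$. Hence $\zeta$ fixes $x$. As
$C_K(t)=\la\zeta\ra$, the set $Y$ consists of twelve axes, one axis $x_{ij}$ for
each reflection. Put
$$\kappa_{ij}=x_{ij}x_{ji}-\eta(x_{ij}+x_{ji}).$$

For the pair $a_0=x_{ij}$, $a_1=x_{jk}$, formula (\ref{tau}) gives $a_3=x_{ji}$
and $a_4=x_{kj}$. By (\ref{hexagon}), $x_{ij}x_{ji}\neq0$ and
$\kappa_{ij}=\kappa_{jk}$. In the same way $\kappa_{jk}=\kappa_{kl}$.

Finally, consider the pair $a_0=x_{ij}$, $a_1=x_{kl}$, for which $a_2=x_{ji}$
and $a_3=x_{lk}$. It is symmetric, since $K$ induces $A_4$ on the projective
line. As $a_0a_2\neq0$, it does not generate a factor of $4J$, so
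(\ref{square}) holds. Since $\eta=\frac\al2$, the equality
$\kappa_{ij}=\kappa_{kl}$ becomes $a_0+a_2=a_1+a_3$. Applying $\lm_{a_0}$, we
get $2+\al=(2-\al)(1+\al)$. So $\al=0$, a contradiction.
\end{proof}

This completes the proof of Theorem \ref{main exact}.

\section{Point-line algebras}\label{point-line}

In this section $\Gm$ is a Fischer space of symplectic type,
$N=N_\bt(\Gm)$ is the algebra from Definition \ref{N}, and $\al=\frac13$. The
first line of products in that definition shows that the points generate $N$.

A \emph{plane} of $\Gm$ is a dual affine plane. It has six points and four
lines, and any two of its lines meet and generate it. If a point $x$ is not on a
line $m$, then either $x$ is collinear with no point of $m$, and $m^x=m$, or $x$
is collinear with two points of $m$, and $x$ and $m$ lie in a plane. We always
label the lines of a plane containing $x$ as
\begin{equation}\label{plane}
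\ell=\{x,y,y'\},\quad k=\{x,w,w'\},\quad m=\{t,y,w\},\quad m^x=\{t,y',w'\}.
\end{equation}
The point $t$ switches $\ell$ and $k$, the point $y$ switches $k$ and $m^x$, and
the point $y'$ switches $k$ and $m$.

\subsection{Eigenvectors}

Fix a point $x$. For a line $\ell=\{x,y,y'\}$ and a line $m$ not containing $x$,
put
$$u_\ell=\ell-\tfrac12x,\qquad z_\ell=y+y'-3\bt\ell,\qquad e_m=m+m^x.$$
The letter $t$ will denote a point other than $x$ and not collinear with $x$.

\begin{lemma}\label{eigen}
The algebra $N$ is the direct sum of the eigenspaces
\begin{gather*}
N_1(x)=\la x\ra,\qquad N_0(x)=\la t,\ z_\ell,\ e_m\ra,\\
N_\al(x)=\la u_\ell\ra,\qquad N_\bt(x)=\la y-y',\ m-m^x\ra,
\end{gather*}
where all vectors of the indicated forms are taken.
\end{lemma}

\begin{proof}
We have $x\ell=\frac13(x+\ell)$, $x(y+y')=\bt(x+\ell)$, $x(y-y')=\bt(y-y')$ and
$xm=\hb(m-m^x)$. So the listed vectors are eigenvectors with the stated
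eigenvalues, and they span $N$.
\end{proof}

\subsection{The fusion law}

\begin{proof}[Proof of Theorem $\ref{main fusion}$]
The product is defined in terms of $\Gm$ alone, so the $3$-transposition $x$
induces an automorphism $\tau$ of $N$. By Lemma \ref{eigen}, $\tau$ negates
$N_\bt(x)$ and fixes the other eigenspaces. This gives the entries
$0\ast\bt$, $\al\ast\bt$ and $\bt\ast\bt$ of Table \ref{M}. It remains to show
that
$$N_0N_0\subseteq N_0,\qquad N_0N_\al\subseteq N_\al,\qquad
N_\al N_\al\subseteq N_1+N_0,$$
where $N_\mu=N_\mu(x)$. We go through all pairs of spanning vectors.

\medskip\noindent
{\bf Case 1: $t$ and $t'$.} If these points are distinct and collinear, then $x$
is collinear with no point of their line $m$, and $m=\frac12e_m$. So
$tt'\in N_0$ in all cases.

\medskip\noindent
{\bf Case 2: $t$ and $e_m$.} If $t\in m$ then also $t\in m^x$, and
$te_m=\frac13(2t+e_m)$. Otherwise, $te_m=\hb(e_m-e_{m^t})$, where $m^t$ does not
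contain $x$.

\medskip\noindent
{\bf Case 3: $t$ and $u_\ell$ or $z_\ell$.} If $t$ is collinear with no point of
$\ell$, both products are zero. Otherwise we are in the plane (\ref{plane}),
and
$$tu_\ell=\hb(u_\ell-u_k),\qquad tz_\ell=\hb(2t+z_\ell-z_k+e_m).$$

\noindent
{\bf Case 4: $e_m$ and $e_n$.} Suppose that $n\notin\{m,m^x\}$. Each of the
products $mn$ and $mn^x$ is zero or a combination of the four lines of a plane.
This plane does not contain $x$, since in (\ref{plane}) the two lines missing
$x$ are switched by $\tau$. So $e_me_n$ is a $\tau$-invariant combination of
lines missing $x$, and it lies in $N_0$.

Now let $e_n=e_m$. If $m^x=m$ then $e_m^2$ is a combination of points not
collinear with $x$. Otherwise we are in the plane (\ref{plane}), and
$$e_m^2=\tfrac1{9\bt}(2t+y+y'+w+w')+\tfrac13(e_m-\ell-k)
=\tfrac1{9\bt}(2t+z_\ell+z_k)+\tfrac13e_m.$$

\noindent
{\bf Case 5: $e_m$ and $u_\ell$ or $z_\ell$.} Suppose that $m$ is disjoint from
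$\ell$. Then so are all images of $m$ under $\la x,y,y'\ra$. Hence
$u_\ell e_m=0$, and $z_\ell e_m=(y+y')e_m$ is a $\tau$-invariant combination of
lines disjoint from $\ell$. So it lies in $N_0$.

If $m$ meets $\ell$, we are in the plane (\ref{plane}), where
$$\ell e_m=\tfrac13(\ell-k),\qquad
(y+y')e_m=\tfrac13(y+y'+e_m)+\hb e_m-\bt k.$$
Therefore,
$$u_\ell e_m=\tfrac13(u_\ell-u_k),\qquad
z_\ell e_m=\tfrac13z_\ell+(\tfrac13+\hb)e_m.$$

\noindent
{\bf Case 6: one line through $x$.} The subspace $\la x,y,y',\ell\ra$ is a
subalgebra with identity $x+y+y'-3\bt\ell=x+z_\ell$. Hence $z_\ell^2=z_\ell$ and
$z_\ell u_\ell=\frac23u_\ell$. Also,
$$u_\ell^2=\tfrac1{9\bt}(x+y+y')-\tfrac13(x+\ell)+\tfrac14x
=\tfrac1{9\bt}z_\ell+(\tfrac1{9\bt}-\tfrac1{12})x.$$

\noindent
{\bf Case 7: two lines through $x$.} In the plane (\ref{plane}) we have
\begin{gather*}
\ell k=\tfrac16(\ell+k-e_m),\qquad (y+y')k=\bt k-\hb e_m,\qquad
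(w+w')\ell=\bt\ell-\hb e_m,\\
(y+y')(w+w')=\hb(y+y'+w+w'-2t+e_m).
\end{gather*}
It follows that
\begin{gather*}
u_\ell u_k=-\tfrac16e_m-\tfrac1{12}x,\qquad z_\ell u_k=\hb(u_k-u_\ell),\\
z_\ell z_k=\hb\bigl(z_\ell+z_k-2t+(1+3\bt)e_m\bigr).
\end{gather*}

In every case the product lies in the required subspace.
\end{proof}

When $\Gm$ is a single line, $N$ is Rehren's $4$-dimensional algebra
$3A(\frac13,\bt)$ \cite{r}. For $\bt=\frac16$ the type is $(2\eta,\eta)$, but
$3A$ is not among the $2$-generated algebras found in \cite{gjmss}. So even in
this case $N$ is not generated by single and double axes of a Matsuo algebra.

\subsection{The form and simplicity}

For distinct points $a,b$ and distinct lines $\ell,m$, define
\begin{gather*}
(a,a)=1,\qquad(\ell,\ell)=\tfrac1{3\bt},\qquad(\ell,m)=0,\\
(a,b)=\begin{cases}\frac{3\bt}4,&\text{if $a$ and $b$ are collinear};\\
0,&\text{otherwise};\end{cases}\qquad
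(a,\ell)=\begin{cases}\frac12,&\text{if }a\in\ell;\\
0,&\text{otherwise}.\end{cases}
\end{gather*}

\begin{proof}[Proof of Theorem $\ref{main form}$]
Table \ref{cubic} lists the triples of basis vectors on which $(uv,w)$ can be
non-zero. Different letters stand for different elements. Each value is read
off from Definition \ref{N}, and it is the same whichever two members of the
triple are multiplied. For example, if $\ell=\{a,b,d\}$ then
$$(ab,\ell)=\hb(\tfrac12+\tfrac1{3\bt})=\tfrac\bt4+\tfrac16
=\tfrac13(\tfrac{3\bt}4+\tfrac12)=(a\ell,b).$$
So the form is a Frobenius form.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|l|c|}
\hline
Triple&Position&Value\\
\hline\hline
$a,a,a$&&$1$\\
$a,a,b$&collinear&$3\bt/4$\\
$a,b,d$&a line&$3\bt^2/4-\bt/4$\\
$a,b,d$&pairwise collinear, not a line&$3\bt^2/4$\\
\hline
$a,a,\ell$&$a\in\ell$&$1/2$\\
$a,b,\ell$&$a,b\in\ell$&$\bt/4+1/6$\\
$a,b,\ell$&$a,b$ collinear, exactly one of them on $\ell$&$\bt/4$\\
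$a,b,\ell$&$a,b$ collinear, neither on $\ell$, and $a^b\in\ell$&$-\bt/4$\\
\hline
$a,\ell,\ell$&$a\in\ell$&$1/6+1/(9\bt)$\\
$a,\ell,\ell$&$\ell^a\neq\ell$&$1/6$\\
$a,\ell,m$&$a\in\ell\cap m$&$1/6$\\
$a,\ell,m$&$m=\ell^a$&$-1/6$\\
\hline
$\ell,\ell,\ell$&&$1/(6\bt)$\\
$\ell,\ell,m$&$\ell$ meets $m$&$1/(18\bt)$\\
$\ell,m,n$&in one plane&$-1/(18\bt)$\\
\hline
\end{tabular}
\end{center}
\caption{The values of $(uv,w)$}\label{cubic}
\end{table}

Now let $\Gm$ be finite and connected, and put
$$a^*=a-\tfrac{3\bt}2\sum_{\ell\ni a}\ell.$$
Then $a^*$ is orthogonal to all lines and to all points $b\neq a$, and
$(a^*,a^*)=(a^*,a)=1-\frac{3\bt r}4$. So the vectors $a^*$ and the lines form an
orthogonal basis of $N$. This proves (c). It also shows that $N^\perp=0$ if
$3\bt r\neq4$, and that $N^\perp$ is spanned by the $a^*$ if $3\bt r=4$.

The rest is the standard argument of \cite{kms}. If an ideal $I$ contains $v$,
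then it contains the components of $v$ with respect to each point $a$, and in
particular $(a,v)a$. If $I$ contains a point, then by connectedness it contains
all points, and $I=N$. Otherwise the ideal $I^\perp$ contains all points, so
$I\subseteq N^\perp$. This proves (a) and (b).
\end{proof}

The almost simple examples are shown in Table \ref{examples}. If $\Gm$ has $v$
points then $\dim N=v(1+\frac r3)$. For instance, the algebra for $S_n$ has
dimension $\binom{n+1}3$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c||c|c|}
\hline
Miyamoto group&$v$&$r$\\
\hline\hline
$S_n$&$\binom n2$&$n-2$\\
\hline
$Sp_{2n}(2)$&$2^{2n}-1$&$2^{2n-2}$\\
\hline
$O^\pm_{2n}(2)$&$2^{2n-1}\mp2^{n-1}$&$2^{2n-3}\mp2^{n-2}$\\
\hline
\end{tabular}
\end{center}
\caption{Three series of algebras of Monster type $(\frac13,\bt)$}
\label{examples}
\end{table}

\section{Symmetric group}\label{symmetric}

\subsection{Uniqueness}

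Let $\Gm$ be the Fischer space of transpositions of $S_n$, $n\geq4$, and let
$N=N_\bt(\Gm)$ over $\mathbb R$. The next result shows that the formulas in
Definition \ref{N} are forced.

\begin{theorem}\label{unique}
Let $A$ be a real algebra of Monster type $(\frac13,\bt)$ with a positive
definite Frobenius form. Suppose that $A$ is generated by axes of length $1$
labelled by the points of $\Gm$, and that the Miyamoto involutions act on the
labels by conjugation. Suppose also that non-collinear axes have product zero
and collinear axes generate $3A(\frac13,\bt)$. Then
$0<\bt\leq\frac4{3(n-2)}$ and $A\cong N/N^\perp$.
\end{theorem}

\begin{proof}
The subalgebras $3A(\frac13,\bt)$ define a linear map $\phi:N\to A$, which
commutes with the Miyamoto involutions. It preserves the product and the form
on the span of each line and its three points. Put
$$D(u,v)=\phi(u)\phi(v)-\phi(uv).$$
We will show that $D=0$.

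We first show that $D(t,\ell)=0$ for every point $t\notin\ell$. In this step we
omit $\phi$ and work in $A$. Choose $x\in\ell$ not collinear with $t$. Since
$t\in A_0(x)$ and $u_\ell\in A_\al(x)$, we have $(t,\ell)=0$. For two lines
$\ell,k$ through $x$, the equality $(u_\ell,z_k)=0$ now gives $(\ell,k)=0$.

If $t$ is collinear with no point of $\ell$, then $\ell$ lies in the subalgebra
$A_0(t)$, and $t\ell=0$ as required. Otherwise we are in the plane
(\ref{plane}). Let $P_x$ and $P_t$ be the orthogonal projections onto $A_\al(x)$
and $A_\al(t)$. Since $t\in A_0(x)$, the map $\ad_t$ preserves all eigenspaces
of $\ad_x$, and so $P_x$ and $P_t$ commute. By Lemma \ref{eigen},
$P_xy=\frac{3\bt}2(\ell-\frac12x)$ and $P_ty=\frac{3\bt}2(m-\frac12t)$. Hence
$$(P_tP_xy,P_tP_xy)=(P_xy,P_ty)
=\tfrac{9\bt^2}4(\ell-\tfrac12x,\,m-\tfrac12t)=0.$$
As the form is positive definite, $P_t\ell=0$. Also $(t,\ell)=0$, so
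$\ell\in A_0(t)+A_\bt(t)$ and $t\ell=\hb(\ell-\ell^t)$.

Thus $D$ vanishes whenever one argument is a point. In particular, $\phi$ maps
$N_\mu(x)$ into $A_\mu(x)$, and $D$ obeys the fusion law. We finish with the
resurrection principle of \cite{ipss}. For $x\in\ell$ and any $v\in N$,
$$D(\ell,v)=D(u_\ell,v)=-\tfrac1{3\bt}D(z_\ell,v).$$
If $v\in N_0(x)$, this vector lies in both $A_\al(x)$ and $A_0(x)$. If
$v\in N_\al(x)$, it lies in both $A_1(x)+A_0(x)$ and $A_\al(x)$. So
$D(\ell,v)=0$ for every $v$ fixed by $\tau_x$.

The lines of $\Gm$ are the $3$-subsets of $\{1,\ldots,n\}$. Of any three
symbols, two lie both inside or both outside a given $3$-subset. So, for any
lines $\ell$ and $m$, some point of $\ell$ fixes $m$. Hence $D=0$.

Therefore $\phi$ is a homomorphism, and it is onto. The form on $A$ pulls back
to the Frobenius form of $N$, which is thus positive semidefinite with radical
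$\ker\phi$. The orthogonal basis from Section \ref{point-line} gives the bounds
on $\bt$.
\end{proof}

\subsection{Discussion}

The finite set of exceptions in Theorem \ref{main exact} contains $Fi_{22}$,
$Fi_{23}$ and $Fi_{24}'$. Several other groups have a class of involutions with
all products of order at most $4$, and our arguments do not decide them.

\begin{question}
Do ${}^3D_4(2)$, $F_4(2)$, ${}^2E_6(2)$, $E_6(2)$, $E_7(2)$, $E_8(2)$, $Co_2$ or
the Baby Monster occur as Miyamoto groups of type $(2\eta,\eta)$?
\end{question}

The line $8\bt=5\al-1$ passes through the type of the Griess algebra. By
Theorems \ref{main exact} and \ref{main general}, it is the only place, apart
from $\bt=\frac12$, where large groups over a field other than $\F_2$ and
$\F_3$ could arise.

\begin{question}
Do classical groups of unbounded rank over $\F_4$, $\F_5$ or $\F_9$ occur on
this line? Do $PSL_n(3)$ or $PSp_{2n}(3)$ occur for unbounded $n$ and some
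$\al\neq2\bt$, $\bt\neq\frac12$?
\end{question}

\begin{thebibliography}{99}
\small

\bibitem{as} M.~Aschbacher and G.M.~Seitz, Involutions in Chevalley groups over
fields of even order, \emph{Nagoya Math. J.} 63 (1976), 1--91.

\bibitem{bggt} E.~Breuillard, B.~Green, R.~Guralnick and T.~Tao, Expansion in
finite simple groups of Lie type, \emph{J. Eur. Math. Soc.} 17 (2015);
arXiv:1309.1975.

\bibitem{ch} H.~Cuypers and J.I.~Hall, The $3$-transposition groups with trivial
center, \emph{J. Algebra} 178 (1995), 149--193.

\bibitem{fm} C.~Franchi and M.~Mainardis, A note on $2$-generated symmetric
axial algebras of Monster type, arXiv:2101.09506.

\bibitem{fmm} C.~Franchi, M.~Mainardis and J.~McInroy, Quotients of the
Highwater algebra and its cover, \emph{J. Algebra} 640 (2024).

\bibitem{fms1} C.~Franchi, M.~Mainardis and S.~Shpectorov, $2$-generated axial
algebras of Monster type, arXiv:2101.10315.

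\bibitem{fms2} C.~Franchi, M.~Mainardis and S.~Shpectorov, $2$-generated axial
algebras of Monster type $(2\bt,\bt)$, arXiv:2101.10379.

\bibitem{gjmss} A.~Galt, V.~Joshi, A.~Mamontov, S.~Shpectorov and
A.~Staroletov, Double axes and subalgebras of Monster type in Matsuo algebras,
arXiv:2004.11180.

\bibitem{gls} D.~Gorenstein, R.~Lyons and R.~Solomon, \emph{The Classification
of the Finite Simple Groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem{gs} I.~Gorshkov and S.~Shpectorov, Axial algebras: questions and
conjectures, arXiv:2606.30048.

\bibitem{hrs} J.I.~Hall, F.~Rehren and S.~Shpectorov, Primitive axial algebras
of Jordan type, \emph{J. Algebra} 437 (2015), 79--115.

\bibitem{ipss} A.A.~Ivanov, D.V.~Pasechnik, \'A.~Seress and S.~Shpectorov,
Majorana representations of the symmetric group of degree $4$,
\emph{J. Algebra} 324 (2010), 2432--2463.

\bibitem{kms} S.M.S.~Khasraw, J.~McInroy and S.~Shpectorov, On the structure of
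axial algebras, \emph{Trans. Amer. Math. Soc.} 373 (2020), 2135--2156.

\bibitem{mm} J.~McInroy and A.W.~Mir, A guide to the $2$-generated axial
algebras of Monster type, arXiv:2512.24987.

\bibitem{forbidden} J.~McInroy and S.~Shpectorov, From forbidden configurations
to a classification of some axial algebras of Monster type, arXiv:2107.07415.

\bibitem{survey} J.~McInroy and S.~Shpectorov, Axial algebras of Jordan and
Monster type, arXiv:2209.08043.

\bibitem{r} F.~Rehren, Generalised dihedral subalgebras from the Monster,
\emph{Trans. Amer. Math. Soc.} 369 (2017), 6953--6986.

\bibitem{s} S.~Sakuma, $6$-transposition property of $\tau$-involutions of
vertex operator algebras, \emph{Int. Math. Res. Not.} (2007), rnm030.

\bibitem{y} T.~Yabe, On the classification of $2$-generated axial algebras of
Majorana type, arXiv:2008.01871.

\end{thebibliography}

\end{document}
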